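\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\DS}{D_{\Sigma}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\rra}{\rightrightarrows}
\DeclareMathOperator{\gr}{Graph}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\lsur}{lsur}

\begin{document}

\title{A Sard Theorem for Set-Valued Mappings\\ That Do Not Define the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ioffe proved a Sard theorem for set-valued mappings $\R^n\rra\R^m$ definable in an o-minimal structure. We show that the theorem holds in a structure on the real field if and only if the structure does not contain the set of integers. The critical values then form a set of Assouad dimension at most $m-1$, although the graph may admit no stratification. We also prove a scale invariant covering estimate for nearly critical values. It yields a Sard theorem for perturbations by arbitrary sufficiently smooth mappings. Finally, we show that the Kurdyka--Orro--Simon theorem on asymptotically critical values holds for set-valued mappings in exactly those structures which do not contain both the exponential function and an infinite closed discrete subset of $\R$.
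\end{abstract}

\section{Introduction.}

By Sard's theorem, almost every $y$ is a regular value of a sufficiently smooth mapping $F$, so that solutions of $F(x)=y$ are typically stable under changes of $y$. Variational analysis asks the same question about inclusions $y\in F(x)$. Stability is then measured by the rate of surjection $\sur F(x|y)$, and $y$ is a critical value if this rate vanishes for some $x$. Smoothness is no longer available and some other hypothesis must take its place.

Ioffe \cite{I07} showed that o-minimality is such a hypothesis. If $F:\R^n\rra\R^m$ has a locally closed graph definable in an o-minimal structure, its critical values form a set of dimension at most $m-1$. If only the bounded parts of the graph are definable, this set is $\sigma$-porous. He then proved that the critical values have measure zero whenever the graph has a sufficiently smooth Whitney stratification \cite{I08}. Stratifications also underlie the theorem of Bolte, Daniilidis, Lewis and Shiota on Clarke critical values of functions \cite{BDLS}. Barbet, Dambrine, Daniilidis and Rifford \cite{BDDR} treated selections of countable families of smooth functions. In all these results the graph is assembled from at most countably many smooth pieces.

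Many structures are well behaved without being o-minimal. Examples are those generated over the real field by $2^{\Z}$ \cite{vdD85}, by a logarithmic spiral \cite{M}, or by certain Cantor sets \cite{FKMS}. None of them contains $\Z$. This is a minimal requirement, since a structure containing $\Z$ contains every Borel set. The Sard theorems we know of at this level of generality concern smooth single-valued mappings. Fornasiero \cite{F} proved that the critical values of a definable $C^1$ mapping are nowhere dense when $\Z$ is not definable; see also \cite{FK} for mappings between manifolds in d-minimal structures.

Our main theorem says that the absence of $\Z$ is exactly what the set-valued theorem needs.

\begin{theorem}
Let $\cs$ be a structure on the real field. Assume in {\rm (a)} and {\rm (b)} that $\Z$ is not definable in $\cs$, and let $F:\R^n\rra\R^m$.

{\rm (a)} Suppose that $\gr F$ is definable and locally closed or, more generally, is a projection of a closed definable set. Then the critical values of $F$ form a definable set of Assouad dimension\footnote{The Assouad dimension of $E$ is the infimum of those $\alpha$ for which there is a $C$ such that, whenever $0<s\le R$, the part of $E$ in any ball of radius $R$ can be covered by $C(R/s)^\alpha$ balls of radius $s$. It majorizes the Hausdorff dimension and does not change under closure. A subset of $\R^m$ of Assouad dimension less than $m$ is porous \cite{L}.} at most $m-1$, in particular a porous set. If $F$ is tame and has a locally closed graph, they form a countable union of such sets, hence a $\sigma$-porous set of Hausdorff dimension at most $m-1$.

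{\rm (b)} Suppose that $\gr F$ is closed and definable, and let $\delta>0$. There is a $C$ such that for all $x_0\in\R^n$ and $r,\ep>0$ the set
\[
\{y:\ y\in F(x)\ \text{and}\ \sur F(x|y)\le\ep\ \text{for some } x\in B(x_0,r)\}
\]
contains no ball of radius $C\ep r$, and its part in any ball of radius $R\ge\ep r$ can be covered by $C(R/(\ep r))^{m-1+\delta}$ balls of radius $\ep r$. If $\cs$ is o-minimal, one can take $\delta=0$.

{\rm (c)} If $\Z$ is definable in $\cs$, there is a mapping $\R\rra\R^m$ with closed definable graph for which every point of $\R^m$ is a critical value.
\end{theorem}

For o-minimal structures, (a) is the main theorem of \cite{I07}. In general it does not follow from \cite{I08}: the graph may be, for instance, the product of a Cantor set and a line. For closed graphs we prove (a) and (b) with a smaller rate in place of $\sur F$, so that Clarke critical values are included.

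Part (b) bounds the size of the set of right-hand sides for which the inclusion has an ill-conditioned solution. Its models are Yomdin's estimates for nearly critical values of polynomial and smooth mappings \cite{Y} and the theorem of A. and G. Valette \cite{VV} for $C^1$ mappings in o-minimal structures.

We derive two further results. Theorem 2 gives the classical dimension bound for critical values of $F+g$, where $g$ is smooth and need not be definable. A corollary extends the finite dimensional theorem of \cite{I08} to decompositions with singular pieces. Theorem 3 identifies the structures in which asymptotically critical values are negligible. This property was established for semialgebraic $C^1$ mappings by Kurdyka, Orro and Simon \cite{KOS} and for semialgebraic set-valued mappings in \cite{I07}; for $C^1$ mappings in o-minimal structures see \cite{VV}. It turns out that the absence of $\Z$ is not sufficient for it.

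Sections 2 and 3 collect the known facts we use. The deepest are the dimension theorem of Hieronymi and Miller \cite{HM} and generic smoothness \cite{F,HW}. In \S4 we prove statements about definable families which replace cell decomposition and uniform finiteness, both of which fail in our setting. The proof of Theorem 1 occupies \S5, and its consequences are in \S6.

\section{Regularity, normal cones and critical values.}

We write $|\cdot|$ for Euclidean and operator norms, $B(x,r)$ for closed balls and $\nabla g$ for the derivative of $g$. Cubes have edges parallel to the axes. We set $\inf\emptyset=1/0=\infty$.

Let $F:\R^n\rra\R^m$ and $(\bar x,\bar y)\in\cl(\gr F)$. The \emph{rate of surjection} is
\[
\sur F(\bar x|\bar y)=\liminf\ \la^{-1}\sup\{r\ge0:\ B(y,r)\subset F(B(x,\la))\},
\]
where $\la\to+0$ and $(x,y)\to(\bar x,\bar y)$ in $\gr F$. We call $\bar y$ a \emph{critical value} if $\sur F(\bar x|\bar y)=0$ for some such $\bar x$. The critical value is \emph{proper} if we can take $(\bar x,\bar y)\in\gr F$. Theorem 1(a) covers all critical values, proper or not.

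Let $X$ be a locally closed set and $z\in X$. A vector $\nu$ is a \emph{proximal normal} to $X$ at $z$ if, for some $M\ge0$,
\[
\langle\nu,z'-z\rangle\le M|z'-z|^2\quad\text{for all } z'\in X.
\]
Such a vector is orthogonal to every differentiable curve in $X$ passing through $z$. The \emph{limiting normal cone} $N(X,z)$ consists of all limits of proximal normals at points of $X$ tending to $z$. We need two facts.

\smallskip
$\bullet$ If $\Phi$ is a $C^1$ diffeomorphism, then $\nabla\Phi(z)^*N(\Phi(X),\Phi(z))=N(X,z)$ \cite[6.7]{RW}.

$\bullet$ If $\gr F$ is locally closed and $y\in F(x)$, then the coderivative criterion \cite[9.43]{RW}, \cite{I00} states that
\begin{equation}\label{crit}
\sur F(x|y)=\inf\{|\xi|:\ (\xi,\eta)\in N(\gr F,(x,y)),\ |\eta|=1\}.
\end{equation}

Let $L(X,z)$ be the linear span of $N(X,z)$, and define $\lsur F(x|y)$ by the right-hand side of (\ref{crit}) with $L$ in place of $N$. Then
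\[
\lsur F\le\sur F\quad\text{on }\gr F.
\]
As $L(X,z)$ contains the Clarke normal cone, $\lsur F$ also minorizes the rate defined by that cone. If $g$ is $C^1$, the first fact applied to $\Phi(x,y)=(x,y+g(x))$ gives
\begin{equation}\label{sum}
\begin{split}
&\lsur(F+g)(x|y+g(x))\\
&\qquad=\inf\{|\xi-\nabla g(x)^*\eta|:\ (\xi,\eta)\in L(\gr F,(x,y)),\ |\eta|=1\},
\end{split}
\end{equation}
and likewise for $\sur$ and $N$. All these infima are attained when they are finite.

\section{Structures without the integers.}

A \emph{structure on the real field} is a sequence $\cs=(\cs_n)$ of Boolean algebras of subsets of $\R^n$ which contains all semialgebraic sets and is stable under products and coordinate projections. Its members are called \emph{definable}. A set described by a first-order formula in terms of definable sets is definable. A set is \emph{tame} if its intersection with every ball is definable. Mappings are definable or tame if their graphs are. A \emph{definable family} is the family of fibers $A_a=\{y:(a,y)\in A\}$ of a definable set $A$.

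The structure is \emph{o-minimal} if every definable subset of $\R$ is a finite union of points and intervals; see \cite{vdD} for the basic theory. We call it \emph{$\Z$-free} if $\Z\notin\cs_1$. A structure which is not $\Z$-free contains all Borel sets \cite[37.6]{K}.

Projections of closed definable sets are called \emph{$\DS$ sets}. This class contains the locally closed definable sets and the semialgebraic sets. It is stable under finite unions and intersections, products and projections \cite[\S2]{HM}, hence under preimages by continuous definable mappings with locally closed domains. It need not be stable under complements.

For example, let $X$ be closed and definable. The triples $(z,\nu,M)$ in the definition of a proximal normal form a closed set. The graph of $N(X,\cdot)$ is closed, and every element of $L(X,z)$ is a linear combination of a bounded number of elements of $N(X,z)$. So the graphs of the proximal normal cone and of $L(X,\cdot)$ are $\DS$. By (\ref{sum}), if $\gr F$ is closed and definable, then
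\begin{equation}\label{ds}
\{(P,x,y,\ep):\ y\in(F+P)(x),\ \lsur(F+P)(x|y)\le\ep\}\quad\text{is }\DS .
\end{equation}
Here $P$ ranges over the polynomial mappings $\R^n\to\R^m$ of degree at most a given $l$, identified with their coefficients.

We shall use the following three theorems.

\medskip\noindent
{\bf Dimension theorem} \cite[Theorem A]{HM}. {\it In a $\Z$-free structure the Assouad dimension of a $\DS$ set equals its topological dimension. In particular, a $\DS$ subset of $\R^m$ with empty interior has Assouad dimension at most $m-1$ and is nowhere dense.}

\smallskip
Passing to closures, we get the same bound for every nowhere dense definable set.

\medskip\noindent
{\bf Generic smoothness theorem} (\cite[Theorem B]{HW}, see also \cite{F}). {\it In a $\Z$-free structure, a continuous definable mapping on an open set $U$ is, for each $k$, of class $C^k$ on a dense open definable subset of $U$.}

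\medskip\noindent
{\bf Open core theorem} (\cite{MS}, in this form \cite[\S2]{HM}). {\it The structure $\cs^\circ$ generated by the closed sets of $\cs$ is o-minimal if and only if $\cs$ contains no infinite closed discrete subset of $\R$.}

\medskip
The structures $\cs$ and $\cs^\circ$ have the same closed sets and the same $\DS$ sets. All objects in our theorems are defined, at least locally, from such sets, so we may assume in the proofs that $\cs=\cs^\circ$. We then fix a closed unbounded definable set $D\subset[1,\infty)$ as follows.

\smallskip
$\bullet$ \emph{The o-minimal case.} If $\cs$ is o-minimal, $D=[1,\infty)$.

$\bullet$ \emph{The discrete case.} Otherwise $D=\{1+|e|:e\in E\}$ for an infinite closed discrete definable $E\subset\R$. Then $D$ is discrete and countable.

\section{Preliminary results on definable families.}

In this section $\cs=\cs^\circ$ is $\Z$-free, $V$ is an open cube in $\R^m$, and $t$ ranges over $D$. A statement holds \emph{after shrinking} if it holds once $V$ is replaced by a suitable open subcube and $D$ by some $D\cap[t_0,\infty)$. The subcube does not depend on $t$.

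\begin{proposition}\label{avoid}
Let $(E_t)$ be a definable family of nowhere dense subsets of $\R^m$. After shrinking, $V\cap E_t=\emptyset$ for all $t$.
\end{proposition}

\begin{proof}
In the discrete case $\bigcup_t\{t\}\times\cl E_t$ is closed and definable. Its projection $\bigcup_t\cl E_t$ is $\DS$ and meager, hence nowhere dense by the dimension theorem.

In the o-minimal case $E=\{(1/t,y):y\in E_t\}$ has dimension at most $m$, so $(\cl E)\setminus E$ has dimension less than $m$. Therefore $(0,y_0)\notin\cl E$ for some $y_0\in V$, and we take a small cube around $y_0$.
\end{proof}

The next statement is a version for families of the selection theorem for $\DS$ sets in \cite{F} and \cite[Proposition 5.5]{FHW}. The cases $p=0$ and $n=0$ are allowed.

\begin{proposition}[Uniform selection]\label{select}
Let $W\subset\R\times\R^p\times\R^m\times\R^n$ be $\DS$. Suppose that for each $t\in D$ there is an $a\in\R^p$ such that the closure of
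\[
\{y:\ (t,a,y,u)\in W\text{ for some }u\}
\]
contains $V$. Then, after shrinking, there are a definable mapping $t\mapsto a(t)$ and a definable family of $C^2$ mappings $u_t:V\to\R^n$ such that $(t,a(t),y,u_t(y))\in W$ for all $t$ and all $y\in V$.
\end{proposition}

\begin{proof}
Adding coordinates to $u$, we may assume that $W$ is closed. Let $T_t$ be the set of $(a,b)\in\R^p\times\R$ such that
\[
\forall y\in V\ \exists y',u\quad[\,|y-y'|\le1/t,\ |u|\le b,\ (t,a,y',u)\in W\,].
\]
This set is closed, because the witnesses $y',u$ are locally bounded. It is nonempty: for the $a$ in the hypothesis finitely many pairs $(y',u)$ suffice, and we take $b$ large. Let $(a(t),b(t))$ be the lexicographically least point of minimal norm in $T_t$. It depends definably on $t$. Put
\[
A_t(y)=\{u:\ |u|\le b(t),\ (t,a(t),y,u)\in W\}.
\]
The sets $\dom A_t$ are closed, so their boundaries are nowhere dense. By Proposition \ref{avoid} we may assume that $V$ misses these boundaries. For large $t$ the set $\dom A_t$ meets $V$, and hence contains $V$.

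For $y\in V$ let $u_t(y)=(h_1(y),\dots,h_n(y))$ be the lexicographically least point of the compact set $A_t(y)$. Fix $t$, and suppose that $h_1,\dots,h_{j-1}$ are continuous on a dense open definable set $U\subset V$. If $y_k\to y\in U$, every cluster point of the bounded sequence $u_t(y_k)$ lies in $A_t(y)$ and has the same first $j-1$ coordinates as $u_t(y)$. Thus $h_j$ is lower semicontinuous on $U$, and its points of discontinuity in $U$ form a meager set. This set is the projection of the locally closed set
\[
\{(y,s)\in U\times(0,\infty):\ \text{the oscillation of $h_j$ at $y$ is at least } s\},
\]
so it is nowhere dense. By induction $u_t$ is continuous on a dense open definable subset of $V$. By generic smoothness, the points of $V$ near which $u_t$ is not $C^2$ form a nowhere dense set. These sets make up a definable family, and we apply Proposition \ref{avoid} once more.
\end{proof}

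\begin{proposition}[Uniform bound for derivatives]\label{bound}
Let $u_t:V\to\R^n$ be a definable family of continuous mappings with $|u_t|\le1$. After shrinking, all $u_t$ are $C^2$ and $|\nabla u_t|\le M$ on $V$, with $M$ independent of $t$.
\end{proposition}

\begin{proof}
By generic smoothness and Proposition \ref{avoid} we may assume that all $u_t$ are $C^2$. Let $h_t$ be a component of $u_t$. The boundary of the open set $\{\partial_j^2h_t>0\}$ is nowhere dense. After shrinking, $V$ misses these boundaries for all $t$, all $j$ and all components. Then $h_t$ is convex or concave on each segment in $V$ parallel to an axis. Let $4\rho$ be the side of $V$. Comparison with the difference quotients of steps $\pm\rho$ gives $|\partial_jh_t|\le2/\rho$ on the concentric cube of side $2\rho$.
\end{proof}

We deduce a generic form of Whitney's condition (a) which involves no stratification. The idea of approximating a section by a family of sections and comparing derivatives is taken from Steps 3 and 4 of the proof in \cite{I07}.

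\begin{proposition}\label{whitney}
Let $X$ be closed and definable, and let $z:V\to X$ be definable and $C^1$. Then, for all $y$ in a dense subset of $V$, $\nabla z(y)^*$ vanishes on $L(X,z(y))$.

In particular, suppose that $\gr F$ is closed and definable, and that $x:V\to\R^n$ is a definable $C^1$ mapping with $y\in F(x(y))$. Then
\begin{equation}\label{section}
\lsur F(x(y)|y)\ge\frac1{|\nabla x(y)|}\quad\text{for all $y$ in a dense subset of }V.
\end{equation}
\end{proposition}

\begin{proof}
If the first assertion fails, some open subcube is covered by the sets
\[
\{y\in V:\ |\nabla z(y)^*\nu|\ge2c\text{ for some unit }\nu\in N(X,z(y))\},\quad c=1,\tfrac12,\tfrac13,\dots
\]
They are closed in $V$. By Baire's theorem we may shrink $V$ so that it lies in one of them. Then for every $t$ and every $y\in V$ there are $z'\in X$ and a unit proximal normal $\nu$ to $X$ at $z'$ such that
\[
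|z'-z(y)|\le1/t,\qquad|\nabla z(y)^*\nu|\ge c.
\]
These conditions define a $\DS$ set. By Proposition \ref{select}, after shrinking they are satisfied by definable families of $C^2$ mappings $z'=z_t(y)$, $\nu=\nu_t(y)$. Since $z_t$ takes values in $X$, we have $\nabla z_t(y)^*\nu_t(y)=0$. Proposition \ref{bound}, applied to $t(z-z_t)$, gives after shrinking
\[
c\le|(\nabla z(y)-\nabla z_t(y))^*\nu_t(y)|\le M/t.
\]
This is false for large $t$.

For the second assertion take $z(y)=(x(y),y)$. For $y$ in a dense set, every $(\xi,\eta)\in L(\gr F,z(y))$ satisfies $\eta=-\nabla x(y)^*\xi$, and (\ref{section}) follows.
\end{proof}

The last two propositions are covering estimates which are uniform in the parameters. The first replaces uniform finiteness. The device of mapping a power of a set linearly into the line goes back to \cite{EM,FHM}.

\begin{proposition}\label{line}
Let $A\subset\R^p\times[-2,2]$ be closed and definable, and let $E_a$ be the boundary of $A_a$ in $\R$. For every $\delta>0$ there is a $C$ such that, for all $a$ and $0<s\le1$, the set $E_a$ can be covered by $Cs^{-\delta}$ intervals of radius $s$. In the o-minimal case one can take $\delta=0$.
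\end{proposition}

\begin{proof}
The last assertion is the uniform finiteness theorem. For the first, fix an integer $q>\max\{1,1/\delta\}$ and put
\[
H_a=\{\la\in\R^q:\ \langle\la,v-w\rangle=0\text{ for some distinct }v,w\in E_a^q\}.
\]
The compact definable set $E_a$ is nowhere dense, so it has Assouad dimension at most $0$. Hence $E_a^{2q}\times\R^{q-1}$ has Hausdorff dimension at most $q-1$. Solving for $\la_i$ where $v_i\ne w_i$, we represent $H_a$ as a union of $q$ locally Lipschitz images of subsets of this product. Thus $H_a$ has measure zero. Being $\DS$, it is nowhere dense.

We claim that for some $c>0$
\begin{equation}\label{hole}
\forall a\ \ \exists\la\in(0,1)^q\qquad d(\la,H_a)\ge c.
\end{equation}
The inequality $d(\la,H_a)<1/t$ means that $t|\langle\la,v-w\rangle|<|v-w|$ for some $(v,w)\in E_a^{2q}$. Equivalently, the latter inequality holds throughout some product $J_1\times\dots\times J_{2q}$ of bounded open intervals, each of which meets both $A_a$ and its complement. The first requirement is semialgebraic in $t$, $\la$ and the endpoints. The second is a $\DS$ condition on $a$ and the endpoints, because $A$ and its complement are $\DS$. Hence
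\[
W=\{(t,a,\la):\ t\ge1,\ d(\la,H_a)<1/t\}
\]
is $\DS$. If (\ref{hole}) fails for every $c$, Proposition \ref{select} gives a definable $a(t)$ and a fixed cube on which $d(\cdot,H_{a(t)})<1/t$ for all large $t$. By Proposition \ref{avoid} a fixed subcube misses $H_{a(t)}$ for all large $t$. These statements contradict each other at the center of the subcube, which proves the claim.

For $\la$ as in (\ref{hole}) we have $|\langle\la,v-w\rangle|\ge c|v-w|$ on $E_a^q$. If $E_a$ contains $k$ points at mutual distances at least $s$, we thus obtain $k^q$ points of $[-2q,2q]$ at mutual distances at least $cs$. So $k^q\le1+4q/(cs)$, and the result follows.
\end{proof}

\begin{proposition}\label{cover}
Let $K\subset\R^p\times\R^m$ be $\DS$, let $Q=[-1,1]^m$ and $\delta>0$. There is a $C$ with the following property. If $0<s\le1$ and $K_a$ contains no translate of $sQ$, then $K_a\cap Q$ can be covered by $Cs^{-(m-1+\delta)}$ balls of radius $s$. In the o-minimal case one can take $\delta=0$.
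\end{proposition}

\begin{proof}
It suffices to bound the cardinality of finite $s$-separated subsets of $K_a\cap Q$. Write $K$ as the projection of a closed definable set $K'$. Each finite subset of $K_a\cap Q$ lies in one of the sets
\[
\{y\in Q:\ (a,y,w)\in K'\text{ for some $w$ with }|w|\le b\}\subset K_a.
\]
Treating $b$ as a further parameter, we may therefore assume that $K$ is a closed subset of $\R^p\times Q$.

Let $e_1,\dots,e_m$ be the standard basis and $I_j=[-s,s]e_j$. Put $A^0=K_a$ and, for $j=1,\dots,m$,
\[
A^j=A^{j-1}+I_j,\qquad A^{-j}=\{y:\ y+I_j\subset A^{1-j}\}.
\]
These sets form an increasing chain in $2Q$. The last is $A^m=K_a+sQ$. The first is $A^{-m}=\{y:y+sQ\subset K_a\}$, which is empty by assumption. Each $A^i$ is the fiber over $(a,s)$ of a closed definable subset of $\R^p\times[0,1]\times2Q$.

Let $\ell$ be a line parallel to $e_j$. Every point of $\ell\cap(A^j\setminus A^{j-1})$ is within distance $s$ of the boundary of $\ell\cap A^{j-1}$ in $\ell$. Every point of $\ell\cap(A^{1-j}\setminus A^{-j})$ is within distance $s$ of the boundary of $\ell\cap A^{1-j}$ in $\ell$. Apply Proposition \ref{line} with $(a,s,\ell)$ as the parameter. Both sets have length at most $C_1s^{1-\delta}$, with $C_1$ independent of $a,s,\ell$. Using Fubini's theorem and summing along the chain, we find that $K_a+sQ$ has volume at most $C_2s^{1-\delta}$.

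The open balls of radius $s/2$ around the points of an $s$-separated subset of $K_a$ are disjoint and lie in $K_a+sQ$. So there are at most $Cs^{1-\delta-m}$ of them.
\end{proof}

\section{Proof of Theorem 1.}

In Steps 1--4 the structure $\cs=\cs^\circ$ is $\Z$-free.

\medskip\noindent
{\bf Step 1.} We prove (a) for a closed definable graph. The set
\[
K_0=\{y:\ y\in F(x)\text{ and }\lsur F(x|y)=0\text{ for some }x\}
\]
contains all critical values and is $\DS$ by (\ref{ds}). If it had interior points, Proposition \ref{select} would give a definable $C^2$ mapping $x(\cdot)$ on a cube with $y\in F(x(y))$ and $\lsur F(x(y)|y)=0$ everywhere. This contradicts (\ref{section}). By the dimension theorem $K_0$ is nowhere dense and has Assouad dimension at most $m-1$.

\medskip\noindent
{\bf Step 2.} Now let $\gr F$ be $\DS$, and let $\bar F$ be the mapping with graph $\cl(\gr F)$. The set
\[
Z=\{y:\ \cl(F^{-1}(y))\ne\bar F^{-1}(y)\}
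\]
is nowhere dense. This is known \cite{F}, and we include a short proof. The set $Z$ is the increasing union of the sets
\[
Z_t=\{y:\ \exists x\in\bar F^{-1}(y)\ [\,|x|\le t,\ d(x,F^{-1}(y))\ge1/t\,]\},\qquad t\in D.
\]
Cover $B(0,t)$ by finitely many open balls $U_i$ of diameter less than $1/t$. Then $Z_t\subset\bigcup_i(\cl F(U_i)\setminus F(U_i))$. In any open cube the $\DS$ set $F(U_i)$ either has interior points or is nowhere dense. Hence $\cl F(U_i)\setminus F(U_i)$ is nowhere dense, and so is $Z_t$. Since the family increases, Proposition \ref{avoid} shows that every cube has a subcube missing $Z$.

Suppose that $\bar y\notin\cl Z$ and $\sur\bar F(\bar x|\bar y)>\gamma>0$. For $(x,y)\in\gr F$ near $(\bar x,\bar y)$ and small $\la>0$, the ball $B(y,\gamma\la)$ lies in $\bar F(B(x,\la))$ and misses $Z$. It therefore lies in $F(B(x,2\la))$, and $\sur F(\bar x|\bar y)\ge\gamma/2$.

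Thus every critical value of $F$ belongs to $\cl Z$ or is a critical value of $\bar F$. By Step 1 the set of critical values of $F$ is nowhere dense. It is given by a first-order formula, so it is definable and has Assouad dimension at most $m-1$.

If $F$ is tame with locally closed graph, apply this to the intersections of $\gr F$ with the open balls of radii $1,2,\dots$ about the origin. Whether $\sur F$ vanishes at a point depends only on the graph near that point. This completes the proof of (a).

\medskip\noindent
{\bf Step 3.} We prove (b) in a stronger form which is needed in \S6. Let $\gr F$ be closed and definable, and fix $l$. For a polynomial mapping $P$ of degree at most $l$, a point $x_0$ and $r,\ep>0$, put
\[
\begin{split}
K(P,x_0,r,\ep)=\{y:\ \exists x\in B(x_0,r)\ [\,&y\in(F+P)(x),\\
&\lsur(F+P)(x|y)\le\ep\,]\}.
\end{split}
\]

\noindent
(b$'$) {\it The conclusions of {\rm (b)} hold for the sets $K(P,x_0,r,\ep)$, with a constant depending only on $F$, $l$ and $\delta$.}

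\smallskip
We first show that there is a $C_0\ge1$ such that none of these sets contains a translate of the corresponding cube $C_0\ep rQ$. Otherwise, for every $t\in D$ there is an $a=(P,x_0,r,\ep,y_0)$ with
\[
y_0+t\ep rQ\subset K(P,x_0,r,\ep).
\]
Let $W$ be the set of $(t,a,v,u)$ such that $r,\ep>0$, $|u|\le1$, and the points $x=x_0+ru$ and $y=y_0+t\ep rv$ satisfy
\begin{equation}\label{near}
y\in(F+P)(x),\qquad\lsur(F+P)(x|y)\le\ep.
\end{equation}
This set is $\DS$ by (\ref{ds}). Propositions \ref{select} and \ref{bound} provide an open cube $V\subset Q$, a constant $M$ and, for all large $t\in D$, parameters $a(t)$ and definable $C^2$ mappings $u_t$ with
\[
(t,a(t),v,u_t(v))\in W,\qquad|\nabla u_t(v)|\le M\qquad(v\in V).
\]
Fix such a $t>M$ and write $a(t)=(P,x_0,r,\ep,y_0)$. On the cube $y_0+t\ep rV$ the mapping
\[
x(y)=x_0+ru_t\Big(\frac{y-y_0}{t\ep r}\Big)
\]
satisfies (\ref{near}) and $|\nabla x|\le M/(t\ep)$. The graph of $F+P$ is closed and definable, so (\ref{section}) gives $\ep\ge t\ep/M$, a contradiction. This proves the first assertion of (b$'$).

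\medskip\noindent
{\bf Step 4.} The sets $R^{-1}(K(P,x_0,r,\ep)-y_0)$ are the fibers of a single $\DS$ set, the parameter being $(P,x_0,r,\ep,y_0,R)$. By Step 3 such a fiber contains no translate of $sQ$, where $s=C_0\ep r/R$.

If $s\le1$, Proposition \ref{cover} covers $K(P,x_0,r,\ep)\cap B(y_0,R)$ by $Cs^{-(m-1+\delta)}$ balls of radius $C_0\ep r$. If $s>1$, one such ball suffices. Each of these balls is covered by a fixed number of balls of radius $\ep r$. This proves (b$'$), with $\delta=0$ in the o-minimal case. Taking $P=0$ we get (b).

\medskip\noindent
{\bf Step 5.} If $\Z$ is definable, so is the closed set
\[
(\{0\}\times\R^m)\cup\{(1/q,p/q):\ p\in\Z^m,\ q=1,2,\dots\}.
\]
Take it as $\gr F$. The points $(1/q,p/q)$ are isolated in the graph and accumulate at every point $(0,y)$. Hence $\sur F(0|y)=0$ for all $y$. This proves (c). \qed

\begin{remark}
The loss of $\delta$ in (b) cannot be avoided in the discrete case. The mapping $\R\rra\R$ with the compact graph $\{0\}\times\cl\{1/t:t\in D\}$ has infinitely many critical values, whereas (b) with $\delta=0$ would allow only finitely many.
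\end{remark}

\section{Some consequences.}

We begin with inclusions $y\in g(x)+F(x)$ in which $g$ is smooth but otherwise arbitrary. For real $k\ge1$ with integer part $l$, we say that $g$ is $C^k$ if it is $C^l$ and, when $k>l$, its derivatives of order $l$ are locally H\"older with exponent $k-l$.

\begin{theorem}
Let $F:\R^n\rra\R^m$ be tame in a $\Z$-free structure, with a locally closed graph of topological dimension $d$. Let $g$ be any $C^k$ mapping from a neighborhood of $\dom F$ into $\R^m$. Then
\[
\{y:\ y\in(F+g)(x)\text{ and }\lsur(F+g)(x|y)=0\text{ for some }x\}
\]
has Hausdorff dimension at most
\[
m-1+\frac{d-m+1}{k}.
\]
In particular, the proper critical values of $F+g$ have measure zero if $k>d-m+1$.
\end{theorem}

For $F\equiv\{0\}$ this is the classical bound \cite[3.4.3]{Fe}. The proof follows Yomdin's method of Taylor approximation \cite{Y}, with (b$'$) in place of his estimate for polynomials.

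\begin{proof}
Let $B$ be a closed ball centered at a point of $\gr F$, so small that $B\cap\gr F$ is compact and $g$ is defined near the projection of $B$ to $\R^n$. Let $G$ be the mapping with the definable graph $B\cap\gr F$. Let $\Sigma$ be the set of $(x,y)\in\gr G$ with $\lsur(G+g)(x|y+g(x))=0$. Normal cones are local, and the interiors of countably many such balls cover $\gr F$. So it suffices to estimate the dimension of $\{y+g(x):(x,y)\in\Sigma\}$.

Fix $\delta>0$ and let $0<\rho\le1$. All constants below are independent of $\rho$ and $i$. By the dimension theorem, $\Sigma$ is covered by $C_1\rho^{-d-\delta}$ balls $B_i$ of radius $\rho$ with centers $(x_i,y_i)\in\Sigma$. Let $P_i$ be the Taylor polynomial of $g$ of degree $l$ at $x_i$. For $(x,y)\in\Sigma\cap B_i$ we have
\[
|g(x)-P_i(x)|\le M\rho^k,\qquad|\nabla g(x)-\nabla P_i(x)|\le M\rho^{k-1}.
\]
By (\ref{sum}), the point $y+P_i(x)$ belongs to the set $K(P_i,x_i,\rho,M\rho^{k-1})$ associated with $G$. It also belongs to $B(y_i+g(x_i),M'\rho)$ for a constant $M'\ge M$. By (b$'$) all such points are covered by $C_2\rho^{-(k-1)(m-1+\delta)}$ balls of radius $M\rho^k$. Doubling the radii, we cover the corresponding points $y+g(x)$.

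Altogether we use at most $C_3\rho^{-d-(k-1)(m-1)-k\delta}$ balls of radius $2M\rho^k$. The dimension is therefore at most $(d+(k-1)(m-1))/k+\delta$, and $\delta$ is arbitrary.
\end{proof}

\begin{corollary}
Let $\gr F$ be locally closed and equal to a countable union of sets $X_i$ such that $N(\gr F,z)\subset L(X_i,z)$ for all $z\in X_i$. Suppose that each $X_i$ is of one of the following types, where $k\ge1$, $d$ and the structure may depend on $i$:

{\rm (i)} a $C^k$ submanifold of dimension $d$, with $k\ge d-m+1$;

{\rm (ii)} the image of a locally closed $d$-dimensional set $Y$, tame in a $\Z$-free structure, under a $C^k$ diffeomorphism $\Phi$ between open subsets of $\R^{n+m}$, with $k>d-m+1$.

\noindent Then the proper critical values of $F$ have measure zero.
\end{corollary}

For a Whitney stratification the inclusion of normal cones follows from Whitney's condition (a). So pieces of type (i) alone give the result of \cite{I08} quoted in the introduction.

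\begin{proof}
Let $\pi(x,y)=y$. If $\sur F$ vanishes at $z\in X_i$, then $(0,\eta)\in L(X_i,z)$ for some unit vector $\eta$. In case (i), $z$ is a critical point of $\pi|_{X_i}$, and Sard's theorem applies. In case (ii) write $z=\Phi(u)$, put $g=\pi\circ\Phi$, and let $G$ have the graph $Y\times\{0\}$. Then $\nabla g(u)^*\eta\in L(Y,u)$, so $\lsur(G+g)(u|\pi(z))=0$ by (\ref{sum}). Now Theorem 2 applies.
\end{proof}

\begin{remark}
The condition $k>d-m+1$ in Theorem 2 cannot be relaxed to the classical $k\ge d-m+1$. Take a Cantor set $E$ definable in a $\Z$-free structure \cite{FKMS}, and let $F:\R^2\rra\R$ have the graph $E\times\R\times\{0\}$. Here $d=m=1$. We construct a $C^1$ function $g$ such that every $y\in[0,1]$ is a critical value of $F+g$.

Split $E=E_\emptyset$ repeatedly into disjoint nonempty compact pieces, $E_w=E_{w0}\cup E_{w1}$, indexed by binary words $w$. Choose smooth $\chi_w:\R\to[0,1]$ equal to $1$ on $E_w$, with disjoint compact supports for words of the same length $|w|$. For $i=0,1$ let $\varphi_i$ be a smooth function on $[0,1]$ which is the identity near the endpoints and maps $[1/6,5/6]$ onto $[i/2,(i+1)/2]$ with constant slope $3/4$.

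Start with $f_\emptyset(u)=u$ and $J_\emptyset=[0,1]$. Suppose that $f_w'=(3/4)^{|w|}$ on a finite union $J_w$ of compact intervals. Cut $J_w$ into short intervals $[\alpha,\alpha+h]$, and put
\[
f_{wi}(u)=f_w(\alpha)+(3/4)^{|w|}h\,\varphi_i((u-\alpha)/h)
\]
on each of them, and $f_{wi}=f_w$ elsewhere. Let $J_{wi}$ be the union of the intervals $[\alpha+h/6,\alpha+5h/6]$. Then
\[
f_{w0}(J_{w0})\cup f_{w1}(J_{w1})=f_w(J_w),\qquad|f_{wi}'-f_w'|\le C(3/4)^{|w|}.
\]
We take the intervals so short that $(1+\sup|\chi_{wi}'|)\sup|f_{wi}-f_w|\le2^{-|w|}$. The series
\[
g(c,u)=u+\sum_{j\ge0}\ \sum_{|w|=j}\ \sum_{i=0,1}\chi_{wi}(c)\,(f_{wi}(u)-f_w(u))
\]
then converges in $C^1$. Given $y\in[0,1]$, there are an infinite word with initial segments $w_j$ and points $u_j\in J_{w_j}$ with $f_{w_j}(u_j)=y$. For $c\in\bigcap_jE_{w_j}$ we have $f_{w_j}\to g(c,\cdot)$ in $C^1$. At a cluster point $u$ of $(u_j)$ we get $g(c,u)=y$ and $\partial_ug(c,u)=0$. Every neighborhood of $c$ contains a gap of $E$, so $N(E,c)=\R$. Hence $\sur(F+g)((c,u)|y)=0$ by the version of (\ref{sum}) for $\sur$.
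\end{remark}

We turn to the behavior at infinity. As in \cite{KOS,I07}, a point $y$ is an \emph{asymptotically critical value} of $F$ if there are $(x_j,y_j)\in\gr F$ with
\[
|x_j|\to\infty,\qquad y_j\to y,\qquad|x_j|\,\sur F(x_j|y_j)\to0.
\]
The set $K_\infty(F)$ of these values is closed, and it is definable if $F$ is.

\begin{theorem}
For any structure $\cs$ on the real field the following are equivalent.

{\rm (i)} For every definable $F:\R^n\rra\R^m$ with locally closed graph, $K_\infty(F)$ has Assouad dimension at most $m-1$.

{\rm (ii)} For every definable $F:\R\rra\R$ with closed graph, $K_\infty(F)$ has empty interior.

{\rm (iii)} $\cs$ does not contain both the graph of $\exp:\R\to\R$ and an infinite closed discrete subset of $\R$.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Suppose that (iii) fails. We are then in the discrete case, and we put
\[
\gr F=\{(e^{ty},y):\ t\in D,\ 1\le y\le2\}.
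\]
This is a locally finite union of disjoint compact arcs, so it is closed. At an inner point of the arc with index $t$ the mapping coincides locally with $x\mapsto t^{-1}\log x$, and $|x|\sur F(x|y)=1/t$. Thus $K_\infty(F)=[1,2]$, and (ii) fails.

It remains to deduce (i) from (iii). Under (iii) the structure is $\Z$-free, since it omits a closed set. We may assume that $\cs=\cs^\circ$. We may also assume that $\gr F$ is closed, because taking the closure does not change a locally closed graph near its own points. By the dimension theorem it suffices to show that $K_\infty(F)$ contains no open cube. Suppose that it contains the cube $V$. By the open core theorem, one of the following two cases occurs.

\smallskip
\emph{Case 1: $\cs$ is o-minimal.} Fix $0<\ep\le1$ and write $K_r=K(0,0,r,\ep/r)$. For $y\in V$ the set $\{r>0:d(y,K_r)<\ep\}$ is definable. It is unbounded, since it contains $|x_j|$ for large $j$. So it contains a half-line. Applying this to a finite $\ep$-net in $V$, we find an $r$ such that every point of $V$ is within distance $2\ep$ of $K_r$. By (b$'$), the cube $V$ is then covered by $C\ep^{-(m-1)}$ balls of radius $3\ep$, with $C$ independent of $\ep$ and $r$. This is impossible for small $\ep$.

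\smallskip
\emph{Case 2: $\exp$ is not definable.} By (\ref{ds}) and Proposition \ref{select}, after shrinking there is a definable family of $C^2$ mappings $x_t:V\to\R^n$ with
\[
y\in F(x_t(y)),\qquad|x_t(y)|\ge1,\qquad\lsur F(x_t(y)|y)\le\frac1{t|x_t(y)|}.
\]
By (\ref{section}) and continuity, $|\nabla x_t|\ge t|x_t|$ on $V$. Write $x_t=r_t\theta_t$ with $r_t=|x_t|$. Proposition \ref{bound} gives $|\nabla\theta_t|\le M$ after shrinking. Since $|\nabla x_t|\le|\nabla r_t|+r_t|\nabla\theta_t|$, we get $|\nabla r_t|\ge tr_t/2$ for $t\ge2M$. The definable vector fields
\[
u_t=r_t\nabla r_t/|\nabla r_t|^2
\]
therefore satisfy $0<|u_t|\le2/t$ and $\nabla\log r_t=u_t/|u_t|^2$. Applying Proposition \ref{bound} to $tu_t/2$, we get $|\nabla u_t|\le M'/t$ after shrinking again.

Let $y_0$ be the center of $V$, put $v_t=u_t(y_0)$, and consider the definable family of functions
\[
\psi_t(s)=r_t(y_0+sv_t)/r_t(y_0).
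\]
Fix $S>0$. For large $t$ the function $\psi_t$ is defined on $[-S,S]$, and there
\[
|u_t(y_0+sv_t)-v_t|\le M'S|v_t|/t.
\]
Consequently
\[
(\log\psi_t)'(s)=\frac{\langle u_t(y_0+sv_t),v_t\rangle}{|u_t(y_0+sv_t)|^2}\to1
\]
uniformly on $[-S,S]$ as $t\to\infty$ in $D$. As $\psi_t(0)=1$, it follows that $\psi_t(s)\to e^s$ for every real $s$. The pointwise limit of a definable family is definable, so $\exp$ is definable, a contradiction.
\end{proof}

Friedman and Miller \cite{FM} showed that the structure generated by $\exp$ and a sufficiently fast increasing sequence is d-minimal, hence $\Z$-free. In that structure parts (a) and (b) of Theorem 1 hold, while asymptotically critical values can fill an interval. The Sard theorem at infinity thus requires strictly more of a structure than the Sard theorem itself.

\end{document}
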